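# Real zeros of random polynomials with radial weights: a short proof by Jensen's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Bayraktar's theorem on the expected number of real zeros of random polynomials associated with a radial weight. Sign changes give the lower bound. One application of Jensen's formula gives the matching upper bound on the whole real line. The proof uses no Kac–Rice formula, Bergman kernel theory, replacement principle or repulsion estimate. It needs only finite variance, in place of a moment of order $2+\delta$.

## 1. Introduction

Let $\varphi:\mathbb C\to[0,\infty)$ be a radial $C^2$ function with $\varphi(z)\ge(1+\varepsilon)\log|z|$ for large $|z|$, where $\varepsilon>0$. Its equilibrium potential and its bulk are
$$U=\sup\{u \text{ subharmonic on }\mathbb C:\ u\le\varphi,\ u(z)\le\log^+|z|+O(1)\},\qquad \mathcal B=\{U=\varphi\}\cap\{\Delta\varphi>0\}.$$
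Let $a_0,\dots,a_n$ be independent copies of a real random variable $\zeta$. For $n>1/\varepsilon$ put
$$f(z)=\sum_{j=0}^n a_jc_jz^j,\qquad c_j=\Big(\int_{\mathbb C}|z|^{2j}e^{-2n\varphi(z)}\,dA(z)\Big)^{-1/2},$$
where $dA$ is area measure. Let $N_n$ be the number of real zeros of $f$. We set $N_n=0$ on the event $f\equiv0$, whose probability is exponentially small.

**Theorem.** *If $\mathbb E\zeta=0$ and $\mathbb E\zeta^2=1$, then*
$$\lim_{n\to\infty}\frac{\mathbb E N_n}{\sqrt n}=\frac1\pi\int_{\mathcal B\cap\mathbb R}\sqrt{\tfrac12\Delta\varphi(x)}\,dx. \tag{1}$$
*Zeros may be counted with or without multiplicity.*

### Previous work

Bayraktar [3, Theorem 1.1] obtained (1) under the additional hypothesis $\mathbb E|\zeta|^{2+\delta}<\infty$. His is the only argument for general $\varphi$ that I know. Its Gaussian part combines the Kac–Rice formula, near-diagonal Bergman kernel asymptotics and the equidistribution of complex zeros. Its non-Gaussian part uses the Tao–Vu replacement principle [10], together with two repulsion estimates whose details are omitted.

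More is known for Weyl polynomials ($\varphi=|z|^2/2$) and the related elliptic polynomials.

- The Gaussian case is in Edelman and Kostlan [4].
- Tao and Vu [10] treated coefficients with $2+\delta$ moments, with a power saving in the error. Nguyen and Vu [9] simplified their method.
- Flasche and Kabluchko [7] treated finite variance, on compact intervals inside the bulk that avoid $0$. They prove a functional limit theorem, apply Rice's formula to the limit, and prove uniform integrability of local zero counts.
- Finer results for Weyl polynomials appear in [1, 2].

### What is new

The non-Gaussian proofs in [3, 7, 9, 10] first determine the behaviour of the zeros in windows of length about $n^{-1/2}$. We avoid that step. We bound $N_n$ on both sides by integrals whose integrands involve only **two values** of the polynomial. With $T(t)=\cos^nt\,f(\tan t)$ and any $h,\theta>0$,
$$\frac1h\sum_{\pm}\int_{\mathbb R}\mathbf 1\{f(\pm e^s)f(\pm e^{s+h})<0\}\,ds\ \le\ N_n\ \le\ \frac1{\pi\theta}\int_{-\pi/2}^{\pi/2}\log\Big|\frac{T(t+i\theta)}{T(t)}\Big|\,dt .$$
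The upper bound follows from Jensen's formula. The main observation, which I have not seen before, is that it gives the sharp constant. Take $h=\theta=y/\sqrt n$, and let $n\to\infty$ and then $y\to0$. The ordinary central limit theorem and one small-ball estimate show that the two bounds agree.

Gaussian and non-Gaussian coefficients are treated together, and the hypothesis on $2+\delta$ moments disappears. The proof also shows that the expected number of real zeros outside the bulk is $o(\sqrt n)$. The equidistribution theorem invoked for these zeros in [3] gives, as stated, only $o(n)$. We obtain no rate of convergence.

**Borrowed ideas.** Counting sign changes goes back to Erdős and Offord [5] and to Ibragimov and Maslova [8]. Yakir [11] combined Jensen's formula on two nearby circles, the central limit theorem and a crude $L^4$ bound to count zeros of Littlewood polynomials in the disc. Lemma 6 uses Esseen's inequality [6] and the lacunary-subsequence idea from [10]. Everything beyond textbook analysis and probability is proved below.

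**Conventions.** Throughout, $n$ is large. The positive constants $C,c$ depend only on $\varphi$ and the law of $\zeta$, and may change from line to line. Every argument remains valid when $a_j$ is replaced by $(-1)^ja_j$. So estimates on the positive half-line also hold on the negative one.

## 2. The coefficients

This section is deterministic.

**Lemma 1.** *For $0\le j<n$,*
$$\frac{j+1}{Cn}\le\frac{c_j^2}{c_{j+1}^2}\le\frac{Cn}{n-j}.$$

*Proof.* Let $\mu$ be the probability measure on $(0,\infty)$ with density proportional to $\rho(r)=r^{2j+1}e^{-2n\varphi(r)}$. The ratio in question is $q=\int r^2\,d\mu$. For a large fixed $R$,
$$\int_R^\infty r^2\rho\,dr\le\int_R^\infty r^{1-2n\varepsilon}\,dr\le e^{-2n\max_{[1,2]}\varphi}\le\int_1^2\rho\,dr .$$
Hence $q\le R^2+1$, which gives the upper bound.

The function $r(1-r^2)\rho(r)$ vanishes at $0$ and at $1$. Integrating its derivative gives
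$$(j+1)\int_0^1(1-r^2)\,d\mu=\int_0^1\big(r^2+nr\varphi'(r)(1-r^2)\big)\,d\mu .$$
Since $\varphi$ is radial and $C^2$, we have $|\varphi'(r)|\le Cr$ on $[0,1]$. Therefore $(j+1)(1-q)\le Cnq$, which gives the lower bound. ∎

Put $\Phi(s)=\varphi(e^s)$ and $v=\Phi''/2$. Let $G$ be the set of $s$ such that $0<\Phi'(s)<1$, $v(s)>0$, and the tangent line at $s$ lies strictly below $\Phi$ at every other point.

**Lemma 2.** *We have $\int_Gv\,ds=\frac12$. The right side of (1) equals $\frac2\pi\int_G\sqrt v\,ds$.*

*Proof.* Let $S_\lambda$ be the set of minimizers of $\Phi(s)-\lambda s$, and let $S$ be the closed set $\bigcup_{0\le\lambda\le1}S_\lambda$. On $S_\lambda$ we have $\Phi'=\lambda$ and $\Phi''\ge0$. For $0<\lambda<1$ the set $S_\lambda$ is nonempty, because $\Phi(s)-\lambda s\to\infty$ as $|s|\to\infty$.

If $\lambda<\lambda'$, then $S_\lambda$ lies to the left of $S_{\lambda'}$. So $S_\lambda$ is a single point for all but countably many $\lambda\in(0,1)$. Let $S^*$ be the set of these single points. The change of variables formula
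$$\int_E|\Phi''|\,ds=\int\#\{s\in E:\Phi'(s)=\lambda\}\,d\lambda\qquad(E\text{ Borel})$$
gives $\int_{S^*}\Phi''=1$ and $\int_{S\setminus S^*}\Phi''=0$. Since $G=S^*\cap\{v>0\}$, this proves the first claim. It also shows that $G$ differs from $S\cap\{v>0\}$ by a null set.

As $\Phi''(s)=e^{2s}\Delta\varphi(e^s)$, the second claim follows once we check that $S=\{s:U(e^s)=\Phi(s)\}$. If $s\in S_\lambda$ with $0\le\lambda\le1$, then $\Phi(s)+\lambda(\log|z|-s)$ competes in the definition of $U$, so $U(e^s)=\Phi(s)$.

Conversely, for each competitor $u$, the function $r\mapsto\max_{|z|=e^r}u$ is convex with slopes in $[0,1]$. This follows from the three circles theorem, the maximum principle and the growth of $u$. By rotation invariance, $U(e^r)$ is the supremum of these functions, so it has the same properties. If it equals $\Phi$ at $s$, then its supporting line at $s$ also supports $\Phi$. Hence $s\in S$. ∎

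For $s\in\mathbb R$ define
$$K(s)=\sum_jc_j^2e^{2js},\qquad p_j=\frac{c_j^2e^{2js}}{K(s)},\qquad m=\sum_jjp_j,\qquad Y_j=\frac{j-m}{\sqrt n}.$$
Let $Y$ take the value $Y_j$ with probability $p_j$, and write $\langle g(Y)\rangle=\sum_jp_jg(Y_j)$. Differentiation in $s$ gives
$$(\log p_j)'=2(j-m),\qquad m'=2n\langle Y^2\rangle. \tag{2}$$

**Lemma 3.** *(a) Fix $s\in G$. As $n\to\infty$, we have $m/n\to\Phi'(s)$, the law of $Y$ tends to $\mathcal N(0,v(s))$, and $\langle e^{A|Y|}\rangle$ stays bounded for every $A>0$.*

*(b) We have $\int_{\mathbb R\setminus G}\langle Y^2\rangle\,ds\to0$.*

*Proof.* (a) This is Laplace's method. Put $\lambda=\Phi'(s)$ and $\psi(h)=\Phi(s+h)-\Phi(s)-\lambda h$. The function $\psi$ is positive for $h\ne0$, is asymptotic to $vh^2$ at $0$, and grows at least linearly at $\pm\infty$. So it is at least a positive multiple of $\min(h^2,|h|)$.

Substituting $|z|=e^{s+h/\sqrt n}$ in the definition of $c_j$ shows that $p_j$ is proportional to $1/I_n(u_j)$, where
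$$u_j=\frac{j+1-n\lambda}{\sqrt n},\qquad I_n(u)=\int_{\mathbb R}e^{2uh-2n\psi(h/\sqrt n)}\,dh .$$
By dominated convergence, $I_n(u)\to\sqrt{\pi/(2v)}\,e^{u^2/(2v)}$ locally uniformly. Keeping only $A\le|h|\le A+1$ in the integral gives $I_n(u)\ge c_{A,s}\,e^{2A|u|}$ for all $u$.

The points $u_j$ have spacing $n^{-1/2}$, and their range exhausts $\mathbb R$ because $0<\lambda<1$. Dominated convergence for Riemann sums now gives
$$\sum_jp_jg(u_j)\to\int g\,d\mathcal N(0,v)$$
for every continuous $g$ of at most exponential growth. Taking $g(u)=u$ shows that $u_j-Y_j=(m+1-n\lambda)/\sqrt n\to0$. This proves (a).

(b) As $s$ runs over $\mathbb R$, the mean $m$ increases from $0$ to $n$. By (2), $\int_{\mathbb R}\langle Y^2\rangle\,ds=\frac12$. By (a), Fatou's lemma and Lemma 2, already $\liminf\int_G\langle Y^2\rangle\,ds\ge\frac12$. ∎

## 3. The lower bound

Define
$$X_s(z)=\sum_ja_j\sqrt{p_j}\,e^{zY_j},\qquad\text{so that}\qquad f(e^{s+z/\sqrt n})=\sqrt{K(s)}\,e^{zm/\sqrt n}X_s(z). \tag{3}$$

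**Lemma 4.** *Let $s\in G$, $v=v(s)$ and $z_n\to z\in\mathbb C$. Then $(X_s(0),X_s(z_n))$ converges in law to a centered Gaussian vector $(Z_0,Z)\in\mathbb R\times\mathbb C$ with*
$$\mathbb EZ_0^2=1,\qquad \mathbb EZ_0Z=e^{vz^2/2},\qquad \mathbb EZ^2=e^{2vz^2},\qquad \mathbb E|Z|^2=e^{2v(\operatorname{Re}z)^2}.$$

*Proof.* We have $\mathbb EX_s(z)X_s(w)=\langle e^{(z+w)Y}\rangle$ and $\overline{X_s(z)}=X_s(\bar z)$. So the covariances converge by Lemma 3(a). The limit law of $Y$ has no atoms, so $\max_jp_j\to0$. Moreover,
$$p_je^{2A|Y_j|}\le p_j^{1/2}\langle e^{4A|Y|}\rangle^{1/2}.$$
Thus the coefficients of the $a_j$ tend to $0$ uniformly, and Lindeberg's theorem applies. ∎

Let $N_n^+$ count the distinct positive zeros of $f$, and fix $y>0$. If $X_s(0)X_s(y)<0$, then $f$ has a zero whose logarithm lies in $(s,s+y/\sqrt n)$. Hence
$$\frac y{\sqrt n}\,N_n^+\ge\int_G\mathbf 1\{X_s(0)X_s(y)<0\}\,ds .$$
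For $z=y$, the real Gaussians in Lemma 4 have correlation $e^{-vy^2/2}$. They therefore have opposite signs with probability $\frac1\pi\arccos e^{-vy^2/2}$. Applying Fatou's lemma twice gives
$$\liminf_{n\to\infty}\frac{\mathbb EN_n^+}{\sqrt n}\ge\liminf_{y\to0}\int_G\frac{\arccos e^{-vy^2/2}}{\pi y}\,ds\ge\frac1\pi\int_G\sqrt v\,ds .$$
The same holds for negative zeros. By Lemma 2, this is the lower bound in (1).

## 4. The upper bound

From now on zeros are counted with multiplicity. For $0<\theta\le1$ put
$$T(t)=\sum_ja_jc_j\sin^jt\,\cos^{n-j}t=\cos^nt\,f(\tan t),\qquad L(t)=\log\Big|\frac{T(t+i\theta)}{T(t)}\Big|,$$
with $L(t)=0$ whenever $T(t)=0$.

### 4.1. Jensen's formula

We use Jensen's formula only in the form
$$\frac1{2\pi}\int_0^{2\pi}\log|ae^{i\omega}-b|\,d\omega=\log\max(|a|,|b|). \tag{4}$$

**Lemma 5.** *For every choice of real $a_0,\dots,a_n$,*
$$N_n\le\frac1{\pi\theta}\int_{-\pi/2}^{\pi/2}L\,dt\qquad\text{and}\qquad\int_{-\pi/2}^{\pi/2}(L^+)^4\,dt\le Cn^4 .$$

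*Proof.* We may assume $f\not\equiv0$. Factor $T(t)=b\,e^{int}\prod_k(e^{-2it}-\gamma_k)$, with at most $n$ factors. By (4), for all real $\eta$,
$$M(\eta):=\frac1\pi\int_{-\pi/2}^{\pi/2}\log|T(t+i\eta)|\,dt=\log|b|-n\eta+\sum_k\max(2\eta,\log|\gamma_k|).$$
The real zeros of $f$ give $N_n$ factors with $|\gamma_k|=1$. Each contributes $\eta+|\eta|$ to the sum. So $M(\eta)-N_n|\eta|$ is convex. It is also even, because $T$ is real on $\mathbb R$. Its minimum is therefore at $0$, so $M(\theta)-M(0)\ge N_n\theta$.

The factorization also gives
$$L(t)\le\sum_k\log\Big(1+\frac{e^2}{|e^{-2it}-\gamma_k|}\Big).$$
Each summand has $L^4$ norm bounded by an absolute constant, which proves the second claim. ∎

### 4.2. Small values

To take expectations, we must control the denominator in $L$.

**Lemma 6.** *For all $s\in\mathbb R$ and $1\le k\le\sqrt n$,*
$$\mathbb P\big(|X_s(0)|\le e^{-k}\big)\le Ce^{-ck/(1+|s|)} .$$

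*Proof.* Write $X=X_s(0)=\sum_ja_jw_j$, where $w_j=\sqrt{p_j}$. Put $W=\max_jw_j\ge(n+1)^{-1/2}$.

*Case 1: $W\le e^{-k/2}$.* Choose $\xi_0\in(0,1]$ such that $|\mathbb Ee^{i\xi\zeta}|\le e^{-\xi^2/4}$ for $|\xi|\le\xi_0$. Put $r=e^{-k/2}/\xi_0\ge e^{-k}$. Then $|\mathbb Ee^{i\xi X}|\le e^{-\xi^2/4}$ for $|\xi|\le1/r$. Hence
$$\mathbb P(|X|\le r)\le2\,\mathbb E\Big(\frac{\sin(X/2r)}{X/2r}\Big)^2=2r\int_{-1/r}^{1/r}(1-r|\xi|)\,\mathbb Ee^{i\xi X}\,d\xi\le Cr .$$

*Case 2: $W>e^{-k/2}$.* We find a long lacunary sequence among the $w_j$.

First we locate one very small weight. Fix $s_0\in G$ once and for all. Put $\lambda=\Phi'(s_0)$, $j_-=\lfloor\lambda n/2\rfloor$ and $j_+=\lfloor(1+\lambda)n/2\rfloor$. Lemma 3(a) gives $j_-<m(s_0)<j_+$ and $p_{j_\pm}(s_0)\le Ce^{-c\sqrt n}$. By (2), $p_{j_+}$ increases on $(-\infty,s_0]$ and $p_{j_-}$ decreases on $[s_0,\infty)$. So for every $s$, some $j_*\in\{j_-,j_+\}$ satisfies
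$$w_{j_*}\le e^{-c_0\sqrt n}\,W,$$
where $c_0\in(0,\frac12]$ is a constant.

Walk in unit steps from an index of weight $W$ to $j_*$. Since $cn\le j_*\le(1-c)n$, Lemma 1 shows that each step divides the weight by at most $D=Ce^{|s|}\ge1$.

Let $a_j'$ be independent copies of the $a_j$, and put $b_j=a_j-a_j'$. Choose $\kappa\in(0,1)$ such that $q=\mathbb P(\kappa\le|b_j|\le1/\kappa)>0$. Set
$$B=5/\kappa^2,\qquad d=\lfloor c_0k/\log(BD)\rfloor .$$
For $0\le l<d$, let $j_l$ be the first index on the walk whose weight is at most $W(BD)^{-l}$. It exists because $(BD)^d\le e^{c_0\sqrt n}$. Its weight is at least $W(BD)^{-l}/D$. Therefore
$$w_{j_l}\ge Bw_{j_{l+1}}\quad(l<d-1),\qquad w_{j_l}\ge BW(BD)^{-d}\ge Be^{-k}\quad(l<d).$$

Call $j_l$ *active* if $\kappa\le|b_{j_l}|\le1/\kappa$. Condition on all the $|b_j|$, and on the signs of the $b_j$ at all indices that are not active. The active signs remain independent and uniform. The active terms $|b_{j_l}|w_{j_l}$ decrease by factors of at least $5$, and each is at least $5e^{-k}$. So two different choices of active signs give values of $\sum_jb_jw_j$ that differ by at least $2(1-\frac14)\cdot5e^{-k}>4e^{-k}$.

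Thus at most one choice of signs puts this sum in $[-2e^{-k},2e^{-k}]$. Consequently
$$\mathbb P(|X|\le e^{-k})^2\le\mathbb P\Big(\Big|\sum_jb_jw_j\Big|\le2e^{-k}\Big)\le\mathbb E\,2^{-\#\text{active}}=(1-q/2)^d .$$
Since $\log(BD)\le C(1+|s|)$, the lemma follows. ∎

### 4.3. Completion of the proof

Fix $y\in(0,1)$ and take $\theta=y/\sqrt n$. We claim that
$$\limsup_{n\to\infty}\ \mathbb E\int_0^{\pi/2}L\,dt\le Cy^2+y\int_G\sqrt v\,ds . \tag{5}$$
The same bound then holds on $(-\pi/2,0)$, and Lemma 5 gives
$$\limsup_{n\to\infty}\frac{\mathbb EN_n}{\sqrt n}\le Cy+\frac2\pi\int_G\sqrt v\,ds .$$
Letting $y\to0$ proves the theorem.

It remains to prove (5). For $t\in(0,\pi/2)$ write $s=s(t)=\log\tan t$. Pass to a subsequence that realizes the limsup. By Lemma 3(b), after passing to a further subsequence we may assume that $\langle Y^2\rangle\to0$ for almost every $s\notin G$.

**Step 1: variances.** Put $H(x_1,x_2)=\sum_jc_j^2x_1^jx_2^{n-j}$ for $x_1,x_2>0$. Lemma 1 gives, term by term,
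$$x_2\partial_1H\le CnH,\qquad x_1\partial_2H\le CnH .$$
Also $x_1\partial_1H+x_2\partial_2H=nH$. Adding, we get $(\partial_1+\partial_2)\log H\le Cn$ whenever $x_1+x_2\ge1$. Since
$$\mathbb E|T(t+i\theta)|^2=H(\sin^2t+\sinh^2\theta,\ \cos^2t+\sinh^2\theta),$$
it follows that
$$\mathbb E|T(t+i\theta)|^2\le e^{Cy^2}\,\mathbb E\,T(t)^2 . \tag{6}$$

**Step 2: large values of $L$.** If $L(t)>2k$, then either $|T(t+i\theta)|^2>e^{2k}\,\mathbb E\,T(t)^2$ or $|X_s(0)|\le e^{-k}$. By (6), Markov's inequality and Lemma 6,
$$\mathbb P(L(t)>2k)\le C(1+|s|)^8k^{-8}\qquad(1\le k\le\sqrt n).$$
Put $Q(k)=\int_0^{\pi/2}\mathbb P(L>2k)\,dt$. Since $(1+|s|)^8$ is integrable in $t$, we have $Q(k)\le Ck^{-8}$ for $1\le k\le\sqrt n$. For $\sqrt n\le k\le n^2$, monotonicity gives $Q(k)\le Cn^{-4}$. For $k\ge n^2$, Lemma 5 gives $Q(k)\le Cn^4k^{-4}$.

In all three ranges $Q(k)\le Ck^{-2}$. Hence
$$\mathbb E\int_0^{\pi/2}(L-A)^+\,dt\le C/A\qquad(A\ge2). \tag{7}$$

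**Step 3: the limit at a fixed $t$.** Write $\tan(t+i\theta)=e^{s+z_n/\sqrt n}$, where by Taylor's formula
$$z_n=i\tau+O_t(n^{-1/2}),\qquad\tau=y\,s'(t).$$
By (3), $T(t+i\theta)=\sigma_1X_s(z_n)$ and $T(t)=\sigma_0X_s(0)$ with nonrandom $\sigma_0,\sigma_1$. We have $\mathbb EX_s(0)^2=1$. We also have $\mathbb E|X_s(z_n)|^2=\langle e^{2Y\operatorname{Re}z_n}\rangle\ge1$, because $\langle Y\rangle=0$. So (6) gives $|\sigma_1/\sigma_0|^2\le e^{Cy^2}$, and
$$L(t)\le Cy^2+R_n(t),\qquad R_n(t):=\log\Big|\frac{X_s(z_n)}{X_s(0)}\Big| . \tag{8}$$
Here $R_n=+\infty$ if $X_s(0)=0$. We show that for almost every $t$, the variable $R_n(t)$ converges in law to a variable $R(t)$ with
$$\mathbb ER(t)\le y\,s'(t)\sqrt{v(s)}\quad\text{if }s\in G,\qquad R(t)=0\quad\text{if }s\notin G. \tag{9}$$

Suppose that $s\notin G$ and $\langle Y^2\rangle\to0$. Since $|Y|\le\sqrt n$, the product $Y\operatorname{Re}z_n$ is bounded. Therefore
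$$\mathbb E|X_s(z_n)-X_s(0)|^2=\langle|e^{z_nY}-1|^2\rangle=O_t(\langle Y^2\rangle)\to0 .$$
Together with Lemma 6, this gives $R_n(t)\to0$ in probability.

Suppose that $s\in G$. By Lemma 4, $R_n(t)$ converges in law to $R(t)=\log|Z|-\log|Z_0|$. Here $Z$ has the law of $\alpha g_1+i\beta g_2$, with $g_1,g_2$ independent standard Gaussians, $\alpha,\beta\ge0$, and
$$\alpha^2+\beta^2=1,\qquad\alpha^2-\beta^2=e^{-2v\tau^2}.$$
Write $(g_1,g_2)=(r\cos\omega,r\sin\omega)$, and note that
$$\alpha\cos\omega+i\beta\sin\omega=\tfrac{\alpha+\beta}2e^{i\omega}+\tfrac{\alpha-\beta}2e^{-i\omega}.$$
By (4), $\mathbb E\log|Z|=\mathbb E\log r+\log\frac{\alpha+\beta}2$. The case $(\alpha,\beta)=(1,0)$ of this formula gives $\mathbb E\log|Z_0|$. Hence
$$\mathbb ER(t)=\log(\alpha+\beta)\le\beta=\sqrt{\tfrac12\big(1-e^{-2v\tau^2}\big)}\le\tau\sqrt v,$$
which proves (9).

**Step 4: integration.** By (8), for every $A\ge2$,
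$$L\le Cy^2+\min(R_n,A)+(L-A)^+ .$$
The middle term is bounded above, so Fatou's lemma applies to it, first for the convergence in law and then in $t$. Using (7) and (9), and substituting $s=s(t)$, we obtain
$$\limsup_{n\to\infty}\ \mathbb E\int_0^{\pi/2}L\,dt\le Cy^2+y\int_G\sqrt v\,ds+\frac CA .$$
Letting $A\to\infty$ proves (5), and with it the theorem. ∎

## 5. Two consequences

**Intervals.** Let $O\subset\mathbb R$ be open. In Section 3, keep only those windows $\pm[e^s,e^{s+y/\sqrt n}]$ that lie in $O$. This gives the lower bound in (1) for the zeros in $O$, with the integral taken over $\mathcal B\cap O$. Apply it to the interior and the exterior of an interval $I$, and compare with the total (1). It follows that (1) holds for the zeros in any interval $I$, with the integral taken over $\mathcal B\cap I$.

**Elliptic polynomials.** Sections 3 and 4 use the coefficients only through Lemmas 1 and 3. For $c_j^2=\binom nj$, the ratio in Lemma 1 is $(j+1)/(n-j)$ and the weights $p_j$ are binomial. So both lemmas hold, with $\Phi(s)=\frac12\log(1+e^{2s})$, $G=\mathbb R$ and $v=(2\cosh s)^{-2}$. Thus $\mathbb EN_n\sim\sqrt n$ under finite variance, and the version for intervals holds too.

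For Weyl and elliptic polynomials, this removes the restriction $0\notin I$ from the theorem of Flasche and Kabluchko, who expected it to be unnecessary [7].
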